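\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[most]{tcolorbox}
\usepackage[hidelinks]{hyperref}

\definecolor{myred}{RGB}{215, 0, 21}
\definecolor{mycyan}{RGB}{0, 113, 164}

\newcommand{\bfemph}[1]{\emph{\textbf{#1}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\capp}{cap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\tcbset{statement/.style={enhanced jigsaw,colframe=mycyan,interior hidden,
  before skip=10pt,after skip=10pt,parbox=false}}
\tcolorboxenvironment{theorem}{statement}
\tcolorboxenvironment{lemma}{statement}
\tcolorboxenvironment{corollary}{statement}
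\tcolorboxenvironment{proof}{blanker,breakable,left=5mm,
  before skip=10pt,after skip=10pt,
  borderline west={1mm}{0pt}{myred},parbox=false}

\title{A tight logarithmic degree bound for the distance antimagic conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A distance antimagic labeling numbers the vertices of a graph from \(1\) to \(n\) so that any two vertices, adjacent or not, have different neighborhood sums.
Bartnicki, Bosek, Czerwi\'{n}ski, Grytczuk, Matecki, and \.{Z}elazny conjectured that such a labeling exists whenever all neighborhoods are distinct.
We prove this for every graph with \(\Delta(G) \leq c\log n\), where \(c > 0\) is an absolute constant.
This is tight up to the value of \(c\): the conjecture fails for some graphs with \(\Delta(G) \leq 400\log n\), and also for arbitrarily large graphs of bounded treewidth.
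Our proof applies to any \((1+c)n\) subsets of an \(n\)-element set that cover each element at most \(c\log n\) times.
It therefore also extends the recent theorem of Gao and Shan~\cite{GS26}, that large connected graphs are antimagic, to hypergraphs of logarithmic rank.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple and logarithms are natural.
Given a graph \(G\) and positive integer labels \(f(v)\) on its vertices, the \bfemph{neighborhood sum} of \(v\) is
\begin{equation*}
 S_{f}(v) = \sum_{w \in N_{G}(v)} f(w)\text{.}
\end{equation*}
We call \(f\) an \bfemph{additive coloring} if adjacent vertices have different sums.
We call it a \bfemph{distance antimagic labeling} if it is a bijection onto \([n]\), where \(n = |V(G)|\), and all \(n\) sums are different.
Such a labeling can exist only if \(G\) is \bfemph{twin-free}, meaning that no two vertices have the same neighborhood.

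The study of additive colorings began with Czerwi\'{n}ski, Grytczuk, and \.{Z}elazny~\cite{CGZ09}.
Koutsoutis and Koutsoutis~\cite{KK26a} showed that labels from \([\Delta(G)+1]\) suffice by minimizing \(\Phi = \sum_{\{x,y\} \in E(G)} f(x)f(y)\), and they later obtained the same bound for lists~\cite{KK26b}.
Their potential also works for bijections, since exchanging the labels of adjacent vertices \(u, v\) with equal sums lowers \(\Phi\) by \((f(u)-f(v))^{2}\).
For nonadjacent vertices with equal sums, the exchange leaves \(\Phi\) unchanged.
Bartnicki et al.~\cite{BBC14} closed their paper on additive colorings with the conjecture that all pairs can nevertheless be separated: \emph{every twin-free graph has a distance antimagic labeling}.
The conjecture was also posed by Kamatchi and Arumugam~\cite{KA13} and by Simanjuntak and Wijaya~\cite{SW13}.

It has been verified for various special families, but we know of no earlier proof even for large cubic graphs.
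The general results use a much larger range of labels.
For \(\Delta = \Delta(G) \leq n/2\), Llad\'{o} and Miller~\cite{LM17} obtained distinct sums with distinct labels from \([n + \Delta(n-\Delta)]\).
Axenovich, Caro, and Yuster~\cite{ACY21} used labels from \([(\Delta+1)n]\) for closed neighborhoods.

The conjecture is a vertex analogue of the conjecture of Hartsfield and Ringel~\cite{HR90} that every connected graph other than \(K_{2}\) is \bfemph{antimagic}: its edges can be numbered consecutively from \(1\) so that the sums at the vertices are distinct.
After the work of Alon et al.~\cite{AKLRY04} and Eccles~\cite{Ecc16} on graphs of large degree, Gao and Shan~\cite{GS26} recently proved this for graphs, and also digraphs, of order at least \(10^{795}\).
In that problem, each label enters only two sums.

We determine, up to a constant factor, the largest degree for which the distance antimagic conjecture is true.
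It holds whenever \(\Delta(G) \leq c\log n\), and for every large \(n\) it has a counterexample with \(\Delta(G) \leq 400\log n\).
The positive result holds for arbitrary set systems in which each label enters at most \(c\log n\) of at most \((1+c)n\) sums.
It therefore contains the undirected theorem of Gao and Shan, though without their explicit bound on the order.
We also give explicit counterexamples showing that bounded treewidth cannot replace the degree condition.

\section{Proof of the labeling theorem}

We label the elements by a random process that leaves few equal sums and a pseudorandom set of unused sums.
Local exchanges then increase the number of distinct sums until all are different.
The use of capped weights that evolve as martingales comes from Johansson's coloring argument (see~\cite[Chapter 13]{MR02}).
Adamaszek et al.~\cite{AAGH20} used a random process that preserves pseudorandomness to construct almost graceful labelings.
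The only outside result we need in this section is Azuma's inequality.

For a set \(F\), write \(f(F) = \sum_{v \in F} f(v)\).
Distinct sets \(F, F'\) \bfemph{collide} under \(f\) if \(f(F) = f(F')\).

\begin{theorem}\label{thm:main}
There is an absolute constant \(c > 0\) with the following property.
Let \(\cF\) be a family of at most \((1+c)n\) distinct subsets of an \(n\)-element set \(V\), with each element in at most \(c\log n\) of them.
Then there is a bijection \(f: V \to [n]\) under which no two members of \(\cF\) collide.

In particular, every twin-free graph \(G\) on \(n\) vertices with \(\Delta(G) \leq c\log n\) has a distance antimagic labeling.
\end{theorem}

Put \(\Delta = \lfloor c\log n \rfloor\).
We may assume \(\emptyset \notin \cF\) and \(\Delta \geq 1\), so \(n \geq e^{1/c}\) is as large as we like.
We write \(X \lesssim X'\) if \(X \leq e^{C\Delta}X'\) for an absolute constant \(C\) that does not depend on \(c\).
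Only finitely many such constants occur.
Since \(e^{C\Delta} \leq n^{Cc}\), we can choose \(c\) so small that all these factors are below \(n^{1/1000}\).

\subsection{Reductions}

We first choose a set \(Y \subseteq V\) of \(m\) elements whose labels will vary.
Let \(n'\) be the number of members of \(\cF\) that are not singletons.
If \(n' \geq n/10\), take \(Y = V\).

If \(n' < n/10\), discard the singletons.
As in Bondy's theorem~\cite{Bon72}, any \(U \subseteq V\) has a subset of size at most \(n'\) that meets every symmetric difference \(F \triangle F'\) that \(U\) meets.
Indeed, we can add elements one at a time so that each increases the number of distinct intersections with members of \(\cF\).
Take such a subset \(U_{1}\) of \(V\) and then such a subset \(U_{2}\) of \(V \setminus U_{1}\).
Let \(Y\) be a set of size \(m = \lfloor n/2 \rfloor\) containing \(U_{1}\), \(U_{2}\), and two elements of each member of \(\cF\).
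Then every \(F \triangle F'\) either lies in \(Y\) or has at least two elements in \(Y\).

In both cases, fix the labels \(1, \ldots, n-m\) on \(V \setminus Y\).
From now on, a \bfemph{labeling} is an extension that maps \(Y\) bijectively to \(I = \{n-m+1, \ldots, n\}\).
In the second case all remaining sums exceed \(n\), so the discarded singletons cause no collisions.

Next we set aside the very large sets.
Let \(\cH\) consist of the members of \(\cF\) of size less than \(n^{0.9}\).
Any other member has sum greater than \(n^{1.8}/2\), so it can collide only with a set of size at least \(n^{0.8}/2\).
Let \(\cP\) be the set of pairs of members of \(\cF\) that both have size at least \(n^{0.8}/2\).
Then \(|\cP| \leq 2\Delta^{2}n^{0.4} \leq \sqrt{m}\).
Call a labeling \bfemph{safe} if no pair in \(\cP\) collides.
It suffices to find a safe labeling with no collision in \(\cH\).

Call \(F \cap Y\) the \bfemph{trace} of \(F\).
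Since sets that differ in a single element never collide, we have arranged the following.
\begin{enumerate}
\item[(H1)] \(|\cH| \leq (1+c)m\), and at most \(0.95m\) members of \(\cH\) are singletons.
\item[(H2)] The traces of the members of \(\cF\) are distinct and nonempty, and only singletons have traces of size one.
\item[(H3)] Two members of \(\cH\) that collide under a labeling differ in at least two elements of \(Y\).
\end{enumerate}

A \bfemph{swap} exchanges the labels of two elements of \(Y\).

\begin{lemma}\label{lem:safe}
Every labeling can be made safe by at most \(\sqrt{m}\) swaps.
Given a safe labeling and \(e \in Y\), swapping \(e\) and \(v\) keeps it safe for all but at most \(2\sqrt{m}\) elements \(v \in Y\).
\end{lemma}
\begin{proof}
For \(\{F, F'\} \in \cP\), put \(\chi = \mathbf{1}_{F} - \mathbf{1}_{F'}\).
Swapping \(e\) and \(v\) changes \(f(F) - f(F')\) by \((\chi(e) - \chi(v))(f(v) - f(e))\).
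For fixed \(e\), at most two elements \(v\) with \(\chi(v) \neq \chi(e)\) therefore make the new difference zero.
This gives the second assertion.

Now suppose that \(F\) and \(F'\) collide.
By (H2), \(\chi\) is not constant on \(Y\), so some \(e \in Y\) satisfies \(\chi(v) \neq \chi(e)\) for at least \(m/2\) elements \(v \in Y\).
All but \(2|\cP|\) of these swaps separate \(F\) from \(F'\) and create no new collision in \(\cP\).
Repeating this gives the first assertion.
\end{proof}

\subsection{Label distributions}

Uniformly random labels may leave no room to spare.
For instance, if \(\cH\) consists of \(m\) pairs, then the middle sum is used once on average.
A small bias corrects this.
Fix \(\gamma = 10^{-9}\), let \(\bar{x}\) be the midpoint of \(I\), and consider the probability distributions
\begin{equation}\label{eq:mu}
 \mu_{v}(x) = \frac{1 + \theta_{v}\sgn(x - \bar{x})}{m} \quad (x \in I), \qquad |\theta_{v}| \leq \frac{1}{20}, \qquad \sum_{v \in Y}\theta_{v} = 0\text{.}
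\end{equation}
We set \(\mu_{v} = 0\) outside \(I\).
Note that \(\sum_{v \in Y}\mu_{v}(x) = 1\) for \(x \in I\), and that \(I\) splits into at most three intervals on which \(\mu_{v}\) is constant.

\begin{lemma}\label{lem:bias}
The \(\theta_{v}\) can be chosen so that the following holds.
If the elements \(v \in Y\) independently receive values \(\xi(v)\) with distributions \(\mu_{v}\), and \(\xi\) agrees with the fixed labels outside \(Y\), then
\begin{equation*}
 \sum_{F \in \cH}\Pr[\xi(F) = y] \leq 1 - 10\gamma, \qquad y \in \mathbb{Z}\text{.}
\end{equation*}
\end{lemma}
\begin{proof}
Let \(m_{1}\), \(m_{2}\), and \(m_{3}\) count the members of \(\cH\) whose traces have size one, two, and at least three.
At most \((3m^{2}+1)/4\) triples in \(I^{3}\) have a given sum, and \(\frac{3}{4} \cdot 1.05^{3} < 0.9\).
Hence a set of the third kind contributes at most \(0.9/m\).

A set with trace \(\{u, v\}\) contributes at most \((1 - \theta_{u}\theta_{v})/m + O(m^{-2})\).
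To see this, consider the solutions in \(I\) of \(x + x' = 2\bar{x} + j\).
If \(|j| \leq m/2\), then \(m - 2|j| + O(1)\) solutions have \(x\) and \(x'\) on opposite sides of \(\bar{x}\), and by symmetry their average probability is \((1 - \theta_{u}\theta_{v})/m^{2}\).
There are \(|j| + O(1)\) other solutions, and every solution has probability at most \(2(1 - \theta_{u}\theta_{v})/m^{2}\).
If \(|j| > m/2\), there are fewer than \(m/2\) solutions in total.

Let \(H\) be the graph on \(Y\) whose edges are the two-element traces of members of \(\cH\).
The sum in the lemma is at most
\begin{equation*}
 \frac{m_{1} + m_{2} + 0.9m_{3} - \Gamma + O(1)}{m}, \qquad \text{where} \quad \Gamma = \sum_{\{u,v\} \in E(H)}\theta_{u}\theta_{v} - \Bigl|\sum_{\{v\} \in \cH}\theta_{v}\Bigr|\text{.}
\end{equation*}
If \(m_{2} \leq m/40\), then \(\theta = 0\) works by (H1).
Otherwise it suffices to achieve \(\Gamma \geq 20\gamma m\).
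We take \(\theta_{v} = (\varepsilon_{v} - \bar{\varepsilon})/40\), where \(\varepsilon_{v} \in [-1, 1]\) and \(\bar{\varepsilon}\) is the mean of the \(\varepsilon_{v}\).
Let \(X\) be the set of nonisolated vertices of \(H\).

If \(|X| \leq 10^{-4}m\), take \(\varepsilon = \mathbf{1}_{X}\).
Then \(\Gamma \geq (m/40)(0.9999/40)^{2} - |X|/20 \geq 10^{-5}m\).

If \(|X| > 10^{-4}m\), a minimal edge cover partitions \(X\) into stars of \(H\) with at least \(|X|/2\) edges in total.
Give each star and each element of \(Y \setminus X\) an independent uniform sign, and let \(\varepsilon_{v}\) be the sign that \(v\) receives.
Then \(\mathbb{E}[\varepsilon_{u}\varepsilon_{v}]\) is \(1\) for edges within a star and \(0\) for all other edges.
Stars have at most \(\Delta + 1\) vertices, so \(\mathbb{E}|\sum_{v \in Z}\varepsilon_{v}| \leq \sqrt{(\Delta+1)m}\) for every \(Z \subseteq Y\).
Hence \(\mathbb{E}\Gamma \geq |X|/3200 - O(\sqrt{\Delta m}) \geq 20\gamma m\).
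\end{proof}

\subsection{A labeling with few collisions}

Fix the distributions from Lemma~\ref{lem:bias}, and put \(Q = m^{1/20}\).

\begin{lemma}\label{lem:process}
There are a labeling \(f_{0}\), a subfamily \(\cH_{0} \subseteq \cH\) with \(|\cH \setminus \cH_{0}| \lesssim m/Q\), and a function \(w: \mathbb{Z} \to [0, 2/\gamma]\) with the following properties.
\begin{enumerate}
\item[(i)] The sums \(f_{0}(F)\) for \(F \in \cH_{0}\) are distinct, and \(w\) vanishes at each of them.
\item[(ii)] For every \(d \in \mathbb{Z}\), at most \(m/Q\) nonsingletons \(F \in \cH_{0}\) satisfy \(f_{0}(F) - f_{0}(v) = d\) for some \(v \in F \cap Y\).
\item[(iii)] For every \(A \subseteq \mathbb{Z}\) with \(|A| \leq 2\Delta\), we have \(\bigl|\sum_{x \in I}\prod_{a \in A}w(x+a) - m\bigr| \leq m/Q\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(Y_{1}\) consist of the elements \(v\) with \(\{v\} \in \cH\) and \(\lceil \gamma m \rceil\) further elements of \(Y\), and put \(Y_{2} = Y \setminus Y_{1}\).
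Let \(\ell = \lceil 4m/Q \rceil\) and \(T = m - 2\ell\).
Order \(Y\) as \(v_{1}, \ldots, v_{m}\) so that each of \(Y_{1}\) and \(Y_{2}\) has \(\ell\) elements after \(v_{T}\).

A \bfemph{slot} is a pair \(z = (i, x) \in \{0,1,2\} \times \mathbb{Z}\), with type \(i\) and position \(x\).
The slot \((0,x)\) represents the use of \(x\) as the sum of a nonsingleton.
For \(i = 1, 2\), the slot \((i,x)\) represents the use of \(x\) as a label in \(Y_{i}\).
Put \(\kappa(i,x) = 1\) for \(x \notin I\), and for \(x \in I\) put
\begin{equation*}
 \kappa(1,x) = \sum_{v \in Y_{1}}\mu_{v}(x), \qquad \kappa(0,x) = \kappa(2,x) = 1 - \kappa(1,x) = \sum_{v \in Y_{2}}\mu_{v}(x)\text{.}
\end{equation*}
Independently for each \(x \in I\), open the slot \((1,x)\) with probability \(\kappa(1,x)\), and otherwise open both \((0,x)\) and \((2,x)\).
Open all slots with positions outside \(I\).
The initial weight \(w_{0}(z)\) is \(1/\kappa(z)\) if \(z\) is open and \(0\) otherwise.
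These weights have mean one, are at most \(2/\gamma\), and are independent at distinct positions.

Let \(\capp(z)\) be \(1/\gamma\) for type \(0\) and \(Q\) for the other types.
A slot is \bfemph{frozen} once its weight exceeds its cap.
Initially no slot is frozen, since \(\kappa(0,x) \geq 1/30\) by (H1).

\medskip\noindent\emph{The process.}
We extend the fixed labels to a map \(f\), which need not be injective.
A nonsingleton \(F \in \cH\) is \bfemph{completed} at step \(t\) if \(v_{t}\) is the last element of its trace.
We then write \(v_{F} = v_{t}\) and \(a_{F} = f(F \setminus \{v_{t}\}) > 0\).
Let \(A_{t}\) consist of \(0\) and the numbers \(a_{F}\) for the sets completed at step \(t\).
If \(v_{t} \in Y_{i}\), then the choice \(f(v_{t}) = x\) uses the slots
\begin{equation*}
 R_{t}(x) = \{(i,x)\} \cup \{(0, x+a) : a \in A_{t} \setminus \{0\}\}\text{.}
\end{equation*}
We make this choice with probability
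\begin{equation*}
 p_{t}(x) = \frac{\mu_{v_{t}}(x)}{N_{t}}\prod_{z \in R_{t}(x)}w_{t-1}(z)\text{,}
\end{equation*}
where \(N_{t}\) is the normalizing constant.
Let \(q_{t}(z)\) be the probability, given the past, that step \(t\) uses \(z\).
The new weights are
\begin{equation*}
 w_{t}(z) =
 \begin{cases}
  w_{t-1}(z) & \text{if \(z\) is frozen,} \\
  0 & \text{if \(z\) is not frozen and is used,} \\
  w_{t-1}(z)/(1 - q_{t}(z)) & \text{otherwise.}
 \end{cases}
\end{equation*}
As an exception, if \(N_{t} < 1/2\), we take \(p_{t} = \mu_{v_{t}}\) and leave all weights unchanged.
By induction on \(t\), we always have
\begin{equation}\label{eq:basic}
 w_{t}(z) \leq 2\capp(z), \qquad p_{t}(x) \lesssim Q/m, \qquad q_{t}(z) \lesssim Q/m\text{.}
\end{equation}
Slots with positions outside \([n^{2}]\) keep weight one.

The \bfemph{drift} of a random sequence \(X_{0}, \ldots, X_{m}\) at step \(t\) is the expectation of \(X_{t} - X_{t-1}\) given the past.
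If always \(|X_{t} - X_{t-1}| \leq b\), then by Azuma's inequality \(X_{m} - X_{0}\) is within \(Qb\sqrt{m}\) of the total drift, except with probability \(2e^{-Q^{2}/8}\).
We apply this below to \(n^{O(\Delta)}\) sequences, all of which can be specified in advance.
We may therefore fix an outcome in which every one of these estimates holds.

\medskip\noindent\emph{Step 1: no difference occurs often.}
Fix \(d\) with \(|d| \leq n^{2}\).
First count the ordered pairs of distinct sets \(F, F'\) that are completed at the same step and satisfy \(a_{F} - a_{F'} = d\).
This equation is decided when the last element of \((F \triangle F') \cap Y\) is labeled, and at most one label satisfies it.
Each step decides at most \(2\Delta^{2}\) pairs, so by \eqref{eq:basic} the total drift of the count is \(\lesssim Q\).
The count is thus \(\lesssim Q\sqrt{m}\).

Next count the nonsingletons \(F \in \cH\) with \(f(F) - f(v) = d\) for some \(v \in F \cap Y\).
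The event for \(v = v_{F}\) is decided by the second last element of the trace, with conditional probability \(\lesssim Q/m\).
The union of the events for \(v \neq v_{F}\) is decided by \(v_{F}\), with conditional probability \(\lesssim |F \cap Y|Q/m\).
Each step decides at most \(\Delta\) events, and \(\sum_{F}|F \cap Y| \leq \Delta m\).
Hence this count is also \(\lesssim Q\sqrt{m}\).
The two bounds give
\begin{equation}\label{eq:differences}
 |\{t : d \in A_{t} - A_{t}\}| \lesssim Q\sqrt{m}, \qquad d \neq 0\text{.}
\end{equation}

\medskip\noindent\emph{Step 2: the weights stay pseudorandom.}
Let \(J\) be an interval of at most \(m\) integers and let \(r \leq 2\Delta\).
Take distinct integers \(b_{1}, \ldots, b_{r}\), times \(t_{1}, \ldots, t_{r} \in \{0, \ldots, m\}\), and types \(i_{1}, \ldots, i_{r}\) of which at most two are nonzero.
We claim that
\begin{equation}\label{eq:correlation}
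 \Bigl|\sum_{x \in J}\prod_{j=1}^{r}w_{t_{j}}(i_{j}, x + b_{j}) - |J|\Bigr| \leq \frac{m}{Q^{5}}\text{.}
\end{equation}
After translating \(J\) to start at \(1\) and omitting factors that are identically one, there are \(n^{O(\Delta)}\) cases.
For each of them, let \(X_{t}\) be the sum in \eqref{eq:correlation} with every \(t_{j}\) replaced by \(\min(t, t_{j})\).
The mean of \(X_{0}\) is \(|J|\), and each of the \(m\) initial random choices affects it by \(\lesssim 1\).
Exposing these choices in turn gives \(|X_{0} - |J|| \lesssim Q\sqrt{m}\).

Every term of \(X_{t}\) is \(\lesssim Q^{2}\).
At a given step, at most \(r(\Delta+1)\) terms involve a used slot, and each other term changes by \(\lesssim Q^{3}/m\).
Thus \(|X_{t} - X_{t-1}| \lesssim Q^{3}\).

Suppose that no difference \(b_{j} - b_{k}\) with \(j \neq k\) lies in \(A_{t} - A_{t}\).
Then step \(t\) uses at most one slot of any given term.
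Let \(Z\) be the set of slots whose factors in this term are updated at step \(t\).
In expectation, the term is multiplied by
\begin{equation*}
 \frac{1 - \sum_{z \in Z}q_{t}(z)}{\prod_{z \in Z}(1 - q_{t}(z))} = 1 + O\Bigl(\Bigl(\sum_{z \in Z}q_{t}(z)\Bigr)^{2}\Bigr)\text{.}
\end{equation*}
The drift at such a step therefore has absolute value \(\lesssim Q^{4}/m\).
By \eqref{eq:differences}, there are \(\lesssim Q\sqrt{m}\) other steps.
Altogether \(|X_{m} - |J|| \lesssim Q^{4}\sqrt{m} = m/Q^{6}\), which proves \eqref{eq:correlation}.

Applying \eqref{eq:correlation} on the intervals where \(\mu_{v_{t}}\) is constant shows that the exceptional rule is never used, and that for every interval \(J\),
\begin{equation}\label{eq:intervals}
 N_{t} = 1 + O(Q^{-5}), \qquad \sum_{x \in J}p_{t}(x) = \sum_{x \in J}\mu_{v_{t}}(x) + O(Q^{-5})\text{.}
\end{equation}

\medskip\noindent\emph{Step 3: every slot has room to spare.}
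For a slot \(z\), put
\begin{equation*}
 \Lambda(z) = \sum_{t \leq T}\ \sum_{x:\, z \in R_{t}(x)}\mu_{v_{t}}(x)\prod_{z' \in R_{t}(x) \setminus \{z\}}w_{t-1}(z'), \qquad
 \bar{\Lambda}(z) = \sum_{t \leq T}\ \sum_{x:\, z \in R_{t}(x)}\mu_{v_{t}}(x)\text{.}
\end{equation*}
We claim that
\begin{equation}\label{eq:room}
 \bar{\Lambda}(z) \leq \kappa(z) - 3/\capp(z)\text{.}
\end{equation}
For types \(1\) and \(2\), this is trivial at positions outside \(I\).
At positions in \(I\), it holds because the last \(\ell\) elements of the class contribute at least \(3/Q\) to \(\kappa(z)\) and nothing to \(\bar{\Lambda}(z)\).

For \(z = (0,y)\), we may assume \(y \in [n^{2}]\).
We have \(\bar{\Lambda}(z) \leq \sum_{F}\mu_{v_{F}}(y - a_{F})\), where \(F\) ranges over the nonsingletons of \(\cH\).
Let \(L_{t}\) be the expectation of this sum when \(v_{1}, \ldots, v_{t}\) keep their actual labels and each later element \(v\) gets an independent label with distribution \(\mu_{v}\).
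Lemma~\ref{lem:bias} gives
\begin{equation*}
 L_{0} \leq 1 - 10\gamma - \sum_{\{v\} \in \cH}\mu_{v}(y) \leq \kappa(z) - 8\gamma\text{.}
\end{equation*}
At most \(\Delta\) terms of \(L_{t}\) depend on \(x = f(v_{t})\), so \(|L_{t} - L_{t-1}| \lesssim 1/m\).
Each such term is an average of step functions of the form \(x \mapsto \mu_{u}(b - x)\).
Averaging \(L_{t}\) over \(x\) with distribution \(\mu_{v_{t}}\) gives \(L_{t-1}\), so by \eqref{eq:intervals} the drift is \(\lesssim 1/(mQ^{5})\).
Hence \(L_{m} \leq L_{0} + \gamma\), which proves \eqref{eq:room}.

\medskip\noindent\emph{Step 4: few slots freeze.}
For \(t \leq T\) and \(a \in A_{t}\), let \(W_{t,a}(y)\) be the product of the weights \(w_{t-1}\) over the slots of \(R_{t}(y-a)\) whose position is not \(y\).
These slots have positions \(y + b\) with \(b \in (A_{t} - a) \setminus \{0\}\).
Put
\begin{equation*}
 D_{t,a}(y) = \mu_{v_{t}}(y-a)\bigl(W_{t,a}(y) - 1\bigr)\text{.}
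\end{equation*}
For each type \(i\), the function \(y \mapsto \Lambda(i,y) - \bar{\Lambda}(i,y)\) is the sum of some of the \(D_{t,a}\).

Suppose that \(A_{s} - A_{s}\) and \(A_{t} - A_{t}\) have no nonzero element in common.
Then \eqref{eq:correlation} applies to all four terms of \((W_{s,a} - 1)(W_{t,a'} - 1)\), on each of the \(O(1)\) intervals where \(\mu_{v_{s}}(y-a)\mu_{v_{t}}(y-a')\) is a nonzero constant.
This gives \(\sum_{y}D_{s,a}(y)D_{t,a'}(y) = O(1/(mQ^{5}))\).
By \eqref{eq:differences}, there are \(\lesssim Qm^{3/2}\) other pairs \((s,t)\), and for these the same sum is \(\lesssim Q^{2}/m\).
Therefore
\begin{equation}\label{eq:second}
 \sum_{z}\bigl(\Lambda(z) - \bar{\Lambda}(z)\bigr)^{2} \lesssim \frac{m}{Q^{5}} + Q^{3}\sqrt{m} \lesssim \frac{m}{Q^{5}}\text{.}
\end{equation}

While an open slot \(z\) is unused and not frozen, step \(t \leq T\) lowers the reciprocal of its weight by \(q_{t}(z)/w_{t-1}(z)\).
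This is the contribution of step \(t\) to \(\Lambda(z)\), divided by \(N_{t}\).
The reciprocal starts at \(\kappa(z) \leq 1\), so by \eqref{eq:intervals} a slot that is frozen at time \(T\) has \(\Lambda(z) \geq \kappa(z) - 2/\capp(z)\).
By \eqref{eq:room}, it satisfies \(\Lambda(z) - \bar{\Lambda}(z) \geq 1/Q\).
By \eqref{eq:second}, there are \(\lesssim m/Q^{3}\) such slots.

\medskip\noindent\emph{Step 5: conclusion.}
Call step \(t\) \bfemph{bad} if \(t > T\), if it uses a frozen slot, or if it completes two sets with \(a_{F} = a_{F'}\).
Call it good otherwise.
By Step 4 and \eqref{eq:basic}, each step \(t \leq T\) uses a frozen slot with conditional probability \(\lesssim Q^{-2}\).
Azuma's inequality and Step 1 with \(d = 0\) now show that there are \(\lesssim m/Q\) bad steps.

A slot used by a good step has positive weight before that step and weight zero ever after.
Good steps therefore use disjoint sets of slots.
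Moreover, if \((1,x)\) is open and \(x \in I\), then \((0,x)\) and \((2,x)\) always have weight zero.
It follows that the good steps assign distinct labels.
It also follows that the sets they complete have distinct sums, none of which is a label in \(Y_{1}\).

Obtain \(f_{0}\) by keeping the labels from the good steps and distributing the remaining labels of \(I\) arbitrarily.
Let \(\cH_{0}\) consist of the members of \(\cH\) that contain no element labeled at a bad step, and put \(w(y) = w_{m}(0,y)\).
Then (i) follows from the previous paragraph, (ii) from Step 1, and (iii) from \eqref{eq:correlation}.
\end{proof}

\subsection{Removing the remaining collisions}

Fix \(f_{0}\), \(\cH_{0}\), and \(w\) from Lemma~\ref{lem:process}, and put \(\delta = m^{-1/25}\).

\begin{lemma}\label{lem:repair}
Let \(f\) be a safe labeling that differs from \(f_{0}\) on at most \(\delta m\) elements.
If two members of \(\cH\) collide under \(f\), then we can change at most \(6\Delta + 5\) labels to get a safe labeling under which \(\cH\) has more distinct sums.
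\end{lemma}
\begin{proof}
Obtain \(w'\) from \(w\) by setting it to zero at every sum \(f(F)\) with \(F \in \cH\).
By (i), this changes \(\lesssim \delta m\) values, so (iii) gives
\begin{equation}\label{eq:unused}
 \Bigl|\sum_{x \in I}\prod_{a \in A}w'(x+a) - m\Bigr| \lesssim \delta m, \qquad |A| \leq 2\Delta\text{.}
\end{equation}
Let \(Y^{*} = \{v \in Y : \{v\} \notin \cH\}\), so that \(|Y^{*}| \geq m/20\).
For \(v \in Y^{*}\) and \(x \in I\), put
\begin{equation*}
 A(v) = \{f(F) - f(v) : v \in F \in \cH\}, \qquad K(v,x) = \prod_{a \in A(v)}w'(x+a) \lesssim 1\text{.}
\end{equation*}
If \(K(v,x) > 0\), then giving \(v\) the label \(x\) moves every member containing \(v\) to an unused sum.

Since \(f\) is injective, each \(F\) has at most one element \(v\) with \(f(F) - f(v) = d\).
Hence (ii) gives
\begin{equation}\label{eq:atoms}
 |\{v \in Y^{*} : d \in A(v)\}| \lesssim \delta m, \qquad d \in \mathbb{Z}\text{.}
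\end{equation}
Thus \(A(v)\) and \(A(v')\) are disjoint for all but \(\lesssim \delta m^{2}\) pairs \(v, v' \in Y^{*}\).
Expanding the square and applying \eqref{eq:unused} to the disjoint pairs, we obtain
\begin{equation}\label{eq:mixing}
 \sum_{x \in I}\Bigl(\sum_{v \in Z}\bigl(K(v,x) - 1\bigr)\Bigr)^{2} \lesssim \delta m^{3}, \qquad Z \subseteq Y^{*}\text{.}
\end{equation}
Call a label \(x \in I\) \bfemph{rich} if \(\sum_{v \in Y^{*}}K(v,x) \geq |Y^{*}|/2\), and \bfemph{poor} otherwise.
By \eqref{eq:mixing}, there are \(\lesssim \delta m\) poor labels.
For the rest of the proof, all these definitions refer to \(f\).

\medskip\noindent\textbf{Claim.}
\emph{Let \(g\) be a safe labeling that differs from \(f\) on at most \(6\Delta + 2\) elements, and let \(e \in Y\) have a rich label \(g(e)\).
We can permute three rich labels to get a safe labeling \(g'\) such that any \(F, F' \in \cH\) that collide under \(g'\) also collide under \(g\) and satisfy \(e \notin F \triangle F'\).}

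\medskip
We look for \(h, k \in Y\) and set \(g'(e) = g(h)\), \(g'(h) = g(k)\), and \(g'(k) = g(e)\).
Put \(A' = \{g(F) - g(e) : e \in F \in \cH\}\) and
\begin{equation*}
 Z_{1} = \{h \in Y : w'(f(h) + a) > 0 \text{ for all } a \in A' \cup \{0\}\}, \qquad Z_{2} = \{k \in Y^{*} : K(k, g(e)) > 0\}\text{.}
\end{equation*}
Then \(|Z_{1}| \gtrsim m\) by \eqref{eq:unused}, and \(|Z_{2}| \gtrsim m\) because \(g(e)\) is rich.
Also \(Z_{1} \subseteq Y^{*}\), since \(w'\) vanishes at the sum of each singleton in \(\cH\).
By \eqref{eq:mixing}, all but \(\lesssim \delta m\) labels \(x\) satisfy \(\sum_{h \in Z_{1}}K(h,x) \geq |Z_{1}|/2\).
Hence \(\gtrsim m^{2}\) pairs \((h,k) \in Z_{1} \times Z_{2}\) satisfy \(K(h, f(k)) > 0\).

Call two elements \emph{linked} if they are equal or lie in a common member of \(\cH\).
Let \(U = \{g(F) : F \in \cH,\ g(F) \neq f(F)\}\), so that \(|U| \lesssim 1\).
Discard a pair \((h,k)\) in any of the following cases.
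\begin{enumerate}
\item Two of \(e, h, k\) are linked, or one of \(h, k\) is linked to an element on which \(g\) and \(f\) differ.
\item One of \(f(h)\) and \(f(k)\) is poor.
\item The labeling \(g'\) is not safe.
\item Two of the four sets \(f(h) + A'\), \(f(k) + A(h)\), \(g(e) + A(k)\), and \(U\) intersect.
\end{enumerate}
Each case removes \(\lesssim \delta m^{2}\) pairs.
For the first, each element is linked to at most \(\Delta n^{0.9}\) elements.
The second follows from the bound on poor labels.
For the third, apply Lemma~\ref{lem:safe} to the swap of \(e\) and \(h\), and then to the swap of \(h\) and \(k\).
For the fourth, consider each of the six possible intersections.
After fixing a suitable one of \(h\) and \(k\), the other element \(v\) must have \(f(v)\), or a member of \(A(v)\), in a prescribed set of size \(\lesssim 1\).
By \eqref{eq:atoms} and the injectivity of \(f\), this leaves \(\lesssim \delta m\) choices.

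Some pair therefore survives.
The members of \(\cH\) containing \(e\), \(h\), and \(k\) form three disjoint groups, and the sums within a group all change by the same amount.
Their new sums form the first three sets in case 4, which are pairwise disjoint.
These sums lie in the support of \(w'\) and outside \(U\), so none is a sum under \(g\).
This proves the claim.

\medskip
Now let \(F_{0}, F_{0}' \in \cH\) collide under \(f\), and choose \(e \in (F_{0} \triangle F_{0}') \cap Y\).
If \(f(e)\) is rich, the claim with \(g = f\) proves the lemma.
Otherwise we first move this poor label to a place where it does no harm.

Let \(P \subseteq Y\) be the set of elements with poor labels, and write \(\bar{F} = F \cap (Y \setminus P)\).
Call \(v \in Y^{*} \setminus P\) \bfemph{blocked} if there are \(F, F' \in \cH\) such that \(\bar{F} \triangle \bar{F}' = \{v\}\) and \(F \cup F'\) meets \(P\).
In this situation, some \(E \in \{F, F'\}\) meets \(P\) and has \(\bar{E} \neq \emptyset\).
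Indeed, suppose \(v \in F\).
If \(F\) meets \(P\), take \(E = F\).
Otherwise \(|\bar{F}| \geq 2\) by (H2), and we take \(E = F'\).
There are at most \(\Delta|P|\) choices of \(E\).
Given \(E\), fix \(u \in \bar{E}\).
Either \(v = u\), or the other set of the pair contains \(u\) and determines \(v\).
Thus at most \(\Delta^{2}|P| \lesssim \delta m\) elements are blocked.

By Lemma~\ref{lem:safe}, we can swap \(e\) with an unblocked \(v \in Y^{*} \setminus P\) and obtain a safe labeling \(g\).
The poor labels now lie on \(P' = (P \setminus \{e\}) \cup \{v\}\).
Call a pair \(F, F' \in \cH\) \bfemph{loose} if \(F \triangle F'\) meets \(Y \setminus P'\).
The pair \(F_{0}, F_{0}'\) is loose.
So is every pair that collides under \(g\) but not under \(f\).
Indeed, its symmetric difference contains \(e\) or \(v\).
If the pair were not loose, then by (H3) the part of this difference in \(Y\) would consist of \(v\) and a nonempty subset of \(P\), and \(v\) would be blocked.

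While some loose pair \(F, F'\) collides, apply the claim to an element of \((F \triangle F') \cap (Y \setminus P')\), stopping after \(2\Delta + 1\) applications.
The poor labels stay on \(P'\), and we change at most \(6\Delta + 5\) labels in total.
Each application increases the number of distinct sums, while the swap lowered it by at most \(2\Delta\).
We are therefore done if we reach \(2\Delta + 1\) applications.
If we stop earlier, then every pair that still collides also collided under \(f\), and \(F_{0}, F_{0}'\) no longer collide.
Again the number of distinct sums has increased.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Make \(f_{0}\) safe using Lemma~\ref{lem:safe}.
This changes at most \(2\sqrt{m}\) labels, so the number of distinct sums falls short of \(|\cH|\) by \(\lesssim m/Q\).
Now apply Lemma~\ref{lem:repair} repeatedly.
There can be only \(\lesssim m/Q\) applications, so the total number of changed labels is \(\lesssim m/Q = m^{0.95}\).
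This stays below \(\delta m = m^{0.96}\), so the lemma applies until no collision remains.
The assertion about graphs follows by taking \(\cF = \{N_{G}(v) : v \in V(G)\}\).
\end{proof}

Other choices of \(\cF\) give the corresponding results for closed neighborhoods and for edge labelings:

\begin{corollary}
Let \(c\) be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If \(G\) has \(n\) vertices and \(\Delta(G) + 1 \leq c\log n\), then some bijection \(V(G) \to [n]\) gives distinct closed neighborhoods distinct sums.
\item Suppose a hypergraph has \(m\) edges, each of size at most \(c\log m\), and at most \((1+c)m\) vertices. If no two vertices lie in exactly the same edges, then it is antimagic.
\end{enumerate}
\end{corollary}
\begin{proof}
For part 1, let \(\cF\) be the family of distinct closed neighborhoods.
For part 2, take the edges as the ground set, and for each vertex put the set of edges containing it in \(\cF\).
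\end{proof}

A connected graph with \(m\) edges has at most \(m+1\) vertices, so part 2 includes the case of large connected graphs settled in~\cite{GS26}.

\section{Proof of tightness}

Our first construction uses the counting argument of Bollob\'{a}s and Pikhurko~\cite{BP05} for edge sums in random graphs, applied at a much lower density.
That argument was extended to hypergraphs in~\cite{ACY21}.
Counterexamples of polynomial maximum degree follow readily from those papers, although we have not seen this consequence recorded.

\begin{theorem}\label{thm:log}
For every sufficiently large \(n\), there is a connected twin-free bipartite graph \(G\) on \(n\) vertices with \(\Delta(G) \leq 400\log n\) and no distance antimagic labeling.
\end{theorem}
\begin{proof}
Put \(k = \lfloor n/(200\log n) \rfloor\) and \(N = \binom{k}{2}\).
Let \(H\) be the random graph on \([k]\) with edge probability \(p = n/(2N)\).

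Fix a map \(f: [k] \to [n]\).
The \(N\) pairs of vertices have fewer than \(2n\) different sums.
We can therefore find \(2n\) disjoint blocks of \(s = \lfloor N/(4n) \rfloor\) pairs such that the sum is constant on each block.
Since \(s \to \infty\) and \(ps \to 1/8\), the probability that a block contains exactly two edges of \(H\) tends to \(e^{-1/8}/128 > 1/200\).
Thus the edges of \(H\) have distinct sums under \(f\) with probability at most \(e^{-n/100}\).
There are \(n^{k} \leq e^{n/200}\) maps \(f\), so with high probability each of them makes two edges collide.

The expected degree in \(H\) is \((200 + o(1))\log n\).
With high probability, \(H\) is therefore also connected, has at most \(2n/3\) edges, and has all degrees between \(2\) and \(301\log n\).
Fix a graph \(H\) with all these properties.
Subdivide each edge once, and attach a path at one original vertex so that the resulting graph \(G\) has \(n\) vertices.
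Then \(G\) is connected and bipartite, has no \(4\)-cycle, and has exactly one leaf, so it is twin-free.
Every edge of \(H\) is the neighborhood of a vertex of \(G\).
Hence any labels from \([n]\) give two vertices of \(G\) the same sum.
\end{proof}

Our second construction is explicit.
It shows that a bounded number of vertices of unbounded degree can already rule out a labeling.

\begin{theorem}\label{thm:treewidth}
There are a constant \(k\) and infinitely many connected twin-free bipartite graphs with no distance antimagic labeling, each of which becomes a union of disjoint stars of bounded size when \(k\) vertices are deleted.
In particular, the conjecture fails for arbitrarily large graphs of bounded treewidth.
\end{theorem}
\begin{proof}
Put \(j = 10^{4}\), \(p = 4j + 7\), and \(k = 4p\).
Let \(X\) be the union of four disjoint copies \(X_{1}, \ldots, X_{4}\) of \(\mathbb{Z}_{p}\).
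Let \(\cB\) consist of the subsets of \(X\) with exactly \(j\) elements in each copy.
Let \(\cT\) consist of the subsets with exactly \(j+2\) elements in each copy whose elements sum to zero in each of \(X_{1}, X_{2}\) or in each of \(X_{3}, X_{4}\).

Since \(j+2\) is coprime to \(p\), translation shows that a \(1/p\) fraction of the \((j+2)\)-subsets of \(\mathbb{Z}_{p}\) sum to zero.
Also \(\binom{p}{j+2} \leq 10\binom{p}{j}\).
Hence
\begin{equation}\label{eq:small}
 p^{2} \leq |\cT| \leq \frac{2 \cdot 10^{4}}{p^{2}}|\cB| < \frac{|\cB|}{2p}\text{.}
\end{equation}

For any \(B, B' \in \cB\), there is a set \(W\) disjoint from both such that \(B \cup W\) and \(B' \cup W\) lie in \(\cT\).
Indeed, each residue is the sum of \((p-1)/2 > 2j\) pairwise disjoint pairs in \(\mathbb{Z}_{p}\).
In each copy, we can therefore choose a pair that avoids \(B \cup B'\) and has any prescribed sum.
Choose these pairs to cancel the sums of \(B\) in \(X_{1}, X_{2}\) and the sums of \(B'\) in \(X_{3}, X_{4}\).

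For \(s \geq 1\), form a bipartite graph with \(X \cup \{v_{1}, \ldots, v_{s}\}\) on one side.
On the other side, add one vertex with neighborhood \(T \cup \{v_{i}\}\) for each \(T \in \cT\) and \(i \in [s]\).
Deleting \(X\) leaves \(s\) disjoint stars with \(|\cT|\) leaves each, and the graph has \(n = 4p + s(|\cT| + 1) \leq 2s|\cT|\) vertices.
For distinct \(x, y \in X\), choosing \(B, B'\) with \(x \in B \setminus B'\) and \(y \in B' \setminus B\) gives a member of \(\cT\) that contains \(x\) but not \(y\).
The graph is therefore connected and twin-free.

Suppose that \(f\) is a distance antimagic labeling.
If \(f(B) + f(v_{i}) = f(B') + f(v_{i'})\) with \(B, B' \in \cB\), then adding \(f(W)\) gives an equality of neighborhood sums.
This forces \(B = B'\) and \(i = i'\).
The \(s|\cB|\) numbers \(f(B) + f(v_{i})\) are thus distinct, and each is at most \((4j+1)n\).
By \eqref{eq:small}, we reach the contradiction
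\begin{equation*}
 s|\cB| \leq pn \leq 2ps|\cT| < s|\cB|\text{.} \qedhere
\end{equation*}
\end{proof}

\section{Tool and computational resource disclosure}

The proofs and text of this paper were produced by Claude, an AI model.
No step depends on a computer calculation.
The arguments have not been checked by a human referee or a proof assistant.

\end{document}
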